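\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\bW}{\mathbb W}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\sss}{\mathrm{ss}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\nr}{\mathrm{nr}}
\DeclareMathOperator{\Sp}{Sp}
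\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Mod}{Mod}

\title{Galois sections and determinants of Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Betts and Stix proved that on a curve of genus $\geq2$ over a number field without CM
subfields, the Selmer sections give rise to only finitely many local points at each finite
place. We give a short proof. Two determinants, formed from crystalline Frobenius and the
Hodge filtration, are unchanged when a global Galois representation is semisimplified, and
their ratio is non-constant in a family of dihedral covers. The argument uses no relative
$p$-adic Hodge theory, treats reducible and irreducible representations together, and
includes the monodromy computation that it needs.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
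\tableofcontents

\section{Introduction}

Let $Y$ be a smooth, projective, geometrically connected curve of genus $g\geq2$ over a
number field $K$. Its \'etale fundamental group is an extension
\begin{equation}\label{eq:fes}
1\to\pi_1^\et(Y_{\overline K})\to\pi_1^\et(Y)\to G_K\to1 ,
\end{equation}
and a rational point splits this extension, canonically up to conjugation by the kernel.
Grothendieck's Section Conjecture says that there are no other splittings. By Faltings'
theorem, the splittings should therefore fall into finitely many conjugacy classes. Betts
and Stix \cite{BS} established part of this expectation for the sections which come from
points locally.

\begin{defi}
A section $s$ of \eqref{eq:fes} is \emph{Selmer} if, at each place $u$ of $K$, its
restriction to the decomposition group $G_u$ is induced by a point of $Y(K_u)$. At a finite
place this point is unique, and we denote it by $\loc_u(s)$.
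\end{defi}

The purpose of this paper is to give a simpler proof of their theorem.

\begin{thmABC}[Betts--Stix]\label{thm:A}
Assume that no subfield of $K$ is a CM field, and let $v$ be any finite place of $K$. As
$s$ runs over the Selmer sections of $Y$, the point $\loc_v(s)\in Y(K_v)$ takes only
finitely many values.
\end{thmABC}

An adelic point which survives the finite descent obstruction \cite{Stoll} is the
localisation of a Selmer section \cite[Theorem~11]{HS}. Hence, as in \cite{BS}, we have the
following consequence.

\begin{thmABC}[Betts--Stix]
Under the same assumption, the adelic points of $Y$ which survive finite descent have only
finitely many different components at $v$.
\end{thmABC}

The proof in \cite{BS}, which is the only one we know of, develops the approach of Lawrence
and Venkatesh \cite{LV} to the Mordell Conjecture. Ours belongs to the same tradition. A
recent preprint \cite{OAI} announces the $p$-adic Section Conjecture, which would make the
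Selmer condition automatic at the finite places. We do not use it.

\subsection{Method of proof}

Let $p$ be the prime below $v$. From a family of covers of $Y$ with one moving branch point
we obtain a $p$-adic local system on $Y$. It attaches a representation $V_y$ of $G_v$ to
each $y\in Y(K_v)$, and a representation $V_s$ of $G_K$ to each section $s$. If $s$ is
Selmer then $V_s|_{G_v}\cong V_{\loc_v(s)}$. Theorem~\ref{thm:A} follows from two statements.
\begin{enumerate}
\item The semisimplifications $V_s^\sss$, for $s$ Selmer, lie in finitely many isomorphism
classes.
\item Each of these classes is compatible with only finitely many $y\in Y(K_v)$.
\end{enumerate}
The first is Faltings' finiteness lemma, applied as in \cite{BS}. The proof of the second
has three parts, each replacing one of the long steps of the earlier proof.

\subsubsection{Two determinants}
After a finite extension of $K_v$, Fontaine's theory turns $V_y$ into a vector space $D$
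with a linear Frobenius $\phi$ and a Hodge subspace $F$ of half the dimension. Put
\[
\delta_k=\det\bigl(F\xrightarrow{\ \phi^k\ }D\to D/F\bigr),\qquad k=1,2 .
\]
Since $K$ has no CM subfield, the Hodge subspace of every \emph{global} subquotient also has
half the dimension. The two matrices are therefore block triangular with square blocks, and
the pair $(\delta_1,\delta_2)$ depends, up to a scalar, only on the global
semisimplification. So (2) comes down to the linear independence of $\delta_1$ and
$\delta_2$ as functions of $y$. This observation replaces the ``principal trichotomy'' of
\cite{BS}, together with the symplectic form of Faltings' lemma and the dimension bounds for
automorphism groups used there.

\subsubsection{The variation of Frobenius}
We need $\phi$ to be locally constant for the Gau\ss--Manin connection, whatever the
reduction at $v$. Betts and Stix prove such a statement for all smooth proper families,
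using the relative $p$-adic Hodge theory of Scholze \cite{Scholze} and a theorem of Shimizu
\cite{Shimizu}. They raise the possibility of a proof by Hyodo--Kato cohomology. We give one
for curves, which is the only case needed. Nearby fibres have semistable models which agree
modulo $p^2$, and this congruence determines $\phi$.

\subsubsection{Dihedral covers}
Linear independence follows if the family has full monodromy and Frobenius permutes the
geometric components of a fibre in cycles of length $\geq4$. For the
$\mathrm{Aff}(\mathbb F_\ell)$-covers of \cite{LV,BS} short cycles can occur, and their
proportion has to be estimated. We use dihedral covers of degree $2n$ instead. The field of
definition of such a cover contains $\zeta_n+\zeta_n^{-1}$, so for large $n$ there are no
short cycles at all. Their monodromy can also be computed quickly, from the geometry of
reflections in the plane, so we do not need the monodromy theorem of \cite[\S8]{LV}.

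\begin{rmk}
Several ideas are taken from earlier work. Covers with a moving branch point go back to
Kodaira and Parshin. From \cite{LV} come the use of purity to constrain the Hodge numbers of
subrepresentations, the use of disconnected fibres, the comparison of $p$-adic with complex
periods, and the plan of the monodromy argument (Dehn twists, Goursat's lemma, normality of
point-pushing). Lawrence and Sawin \cite{LS} also obtain long Frobenius orbits from roots of
unity. Monodromy results for general covering groups in sufficiently large genus are in
\cite{LLS}. The functions $\delta_k$ are determinantal semi-invariants of the kind studied
by Schofield \cite{Schofield}. That a small thickening of a semistable special fibre
determines its log structure is a known principle; compare \cite{Nakayama}. No result of
\cite{BS} is used in the proof.
\end{rmk}

\subsection{Overview of sections}

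Section~\ref{s:reps} treats the two determinants, and Section~\ref{s:families} the variation
of Frobenius. The dihedral family is introduced in Section~\ref{s:dihedral} and its
monodromy is computed in Section~\ref{s:monodromy}. Statement (2) is proved in
Section~\ref{s:locus}, and statement (1) in Section~\ref{s:sections}.

\section{Preliminaries: Galois representations and Frobenius determinants}\label{s:reps}

Throughout the paper $K$ has no CM subfield, $v$ is a place above $p$ with residue field of
order $q=p^f$, and $\Omega$ is an algebraic closure of $K_v$. Representations have
coefficients in $\bQ_p$ or in a finite extension $E\subset\Omega$ of $\bQ_p$.

\subsection{Global representations}

A representation of $G_K$ is \emph{pure} at a finite place $u$, with residue field of order
$q_u$, if it is unramified at $u$ and the eigenvalues of geometric Frobenius are algebraic
numbers whose complex conjugates all have absolute value $q_u^{1/2}$. We call it \emph{good}
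if it is pure at almost all places and Hodge--Tate at all places above $p$. Subquotients of
good representations are good. We recall two classical facts.

\begin{lem}[{\cite[proof of Satz~5]{Faltings}, \cite[Lemma~2.3]{LV}}]\label{lem:faltings}
Fix a dimension and a finite set $S$ of places. Up to isomorphism, only finitely many
semisimple $\bQ_p$-representations of $G_K$ of that dimension are pure at every $u\notin S$
with Frobenius polynomial in $\bZ[X]$.
\end{lem}

\begin{lem}\label{lem:det}
If $W$ is a good $E$-representation of dimension $m$, then $m$ is even and $\det W$ is the
product of $\chi_\cyc^{-m/2}$ and a character of finite order.
\end{lem}

\begin{proof}
The character $\det W$ is Hodge--Tate above $p$, so it comes from an algebraic Hecke
character \cite[III.1.2, III.2.3]{Serre}. Over a field without CM subfields, the infinity
type of such a character is a power of the norm \cite[II.3.3]{Serre}. Thus $\det W$ is
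$\chi_\cyc^{-k}$ times a character of finite order, for some $k\in\bZ$. Purity gives $k=m/2$.
\end{proof}

\subsection{Frobenius determinants}

Let $L\subset\Omega$ be a finite totally ramified extension of $K_v$, with a chosen
uniformiser $\varpi$, and let $L_0$ be its maximal subfield unramified over $\bQ_p$. Let $W$
be a semistable $E$-representation of $G_L$. The choice of $\varpi$ identifies $D_\dR(W)$
with $L\otimes_{L_0}D_\st(W)$. This is a free $L\otimes_{\bQ_p}E$-module with a linear
automorphism $\phi=1\otimes\varphi^f$. We set
\[
D(W)=D_\dR(W)\otimes_{L\otimes E}\Omega,\qquad
F(W)=\mathrm{Fil}^1D_\dR(W)\otimes_{L\otimes E}\Omega .
\]
Subquotients of $W$ are semistable, the functors $D$ and $F$ are exact, $D$ respects tensor
products and filtrations, and $\dim_\Omega D(W)=\dim_EW$ \cite{Fontaine}. Our conventions
make the filtration of $\chi_\cyc^{-1}$ jump at $1$.

\begin{defi}
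Let $\phi$ be an automorphism of a vector space $D$, and let $F\subset D$ have half the
dimension of $D$. For $k=1,2$, let $\delta_k(F)$ be the determinant of the map $F\to D/F$
induced by $\phi^k$. We use the same bases for both values of $k$, so that
$\delta=(\delta_1,\delta_2)$ is well defined up to a common non-zero scalar. We write
$\delta(W)$ for the pair attached to $F(W)\subset D(W)$, when this subspace has half the
dimension.
\end{defi}

Note that $\delta_k(F)\neq0$ exactly when $\phi^kF\cap F=0$. Also, an equation
$a\delta_1+b\delta_2=0$ defines a closed subvariety of the Grassmannian of $D$.

\begin{prop}\label{prop:invariant}
Let $V$ be a good $E$-representation of $G_K$ whose restriction to $G_L$ is semistable, with
filtration jumps in $\{0,1\}$. Let $V^\sss$ be its semisimplification as a representation of
$G_K$. Then $\delta(V)$ and $\delta(V^\sss)$ are defined, and they agree up to a non-zero
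scalar.
\end{prop}

\begin{proof}
Let $W$ be a $G_K$-subquotient of $V$. The filtration on the line $D(\det W)=\det D(W)$
jumps at $\dim F(W)$. By Lemma~\ref{lem:det} it jumps at $\frac12\dim W$. So $F(W)$ and
$D(W)/F(W)$ have the same dimension.

A Jordan--H\"older filtration of $V$ induces filtrations on $F(V)$ and on $D(V)/F(V)$, and
the maps induced by $\phi$ and $\phi^2$ respect them. In adapted bases both matrices are
block triangular. Their diagonal blocks are the square matrices attached to the
Jordan--H\"older factors. Hence the determinants are the same for $V$ as for $V^\sss$.
\end{proof}

\section{Preliminaries: families of curves and the variation of Frobenius}\label{s:families}

In this section we show that $\phi$ is locally constant in a family of curves. Curves are
allowed to be disconnected.

\subsection{Hyodo--Kato cohomology}

Let $A$ be $\cO_L$ or the Tate algebra $\cO_L\langle z\rangle$. A projective $A$-scheme is a
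\emph{semistable curve} if, \'etale locally along the divisor $\varpi=0$, it is \'etale over
$A[x,x']/(xx'-\varpi)$. We give it, and $\Spec A$, the log structure of that divisor. We use
the following standard results.

\begin{enumerate}
\item[(C1)] The log de Rham cohomology of a semistable curve over $A$ is the log crystalline
cohomology of its reduction modulo $p$ \cite[\S6]{Kato}. So an isomorphism between the
reductions modulo $p$ of two such curves, as log schemes over $A/p$, induces an isomorphism
between the groups $H^1_\dR$ of their generic fibres. It is compatible with specialisation
of $z$ and with the Gau\ss--Manin connections. (For the last point compare
\cite[V.3.6.4]{Berthelot}. The crystalline comparison applies also to the complexes of forms
relative to $\cO_L$, and it respects the subcomplexes of multiples of $dz$, which define the
connections.)
\item[(C2)] For a semistable curve $\cX/\cO_L$, the Hyodo--Kato isomorphism identifies
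$H^1_\dR(\cX_L)$ with $L\otimes_{L_0}H^1_{\mathrm{HK}}$, where $H^1_{\mathrm{HK}}$ is the
rational log crystalline cohomology of the special fibre. It is constructed from the log
scheme $\cX\bmod p$ alone \cite[\S5]{HK}, \cite[\S1.16]{Beilinson}. Hence the operator
$\phi=1\otimes\varphi^f$ on $H^1_\dR(\cX_L)$ commutes with the isomorphisms of (C1).
\item[(C3)] The representation $H^1_\et(\cX_\Omega,\bQ_p)$ of $G_L$ is semistable, and its
$D_\dR$ is $H^1_\dR(\cX_L)$, compatibly with $\phi$, the filtration and the automorphisms of
$\cX$ \cite[Theorem~0.2]{Tsuji}.
\end{enumerate}

If $\cX$ is connected, the field of constants $L'$ of $\cX_L$ is unramified over $L$, because
the special fibre is reduced. The crystalline Frobenius is semilinear over the Witt vectors
of the residue field of $L'$. So $\phi$ is semilinear for the Frobenius of $L'/L$, and we
obtain the following.

\begin{enumerate}
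\item[(C4)] The space $H^1_\dR(\cX_L)\otimes_L\Omega$ has one summand for each geometric
component of $\cX_L$, and $\phi$ permutes these summands in a cycle of length $[L':L]$.
\end{enumerate}

\subsection{Frobenius is horizontal}

\begin{prop}\label{prop:horizontal}
Let $X\to Y_{K_v}$ be a smooth projective morphism whose geometric fibres are disjoint unions
of curves of genus $\geq2$, and let $y_0\in Y(K_v)$. There are a finite totally ramified
extension $L/K_v$ and a neighbourhood $U\subset Y(K_v)$ of $y_0$, on which the horizontal
sections of the Gau\ss--Manin connection converge, such that for all $y\in U$:
\begin{enumerate}
\item the minimal regular model of $X_{y,L}$ is semistable;
\item parallel transport $H^1_\dR(X_{y_0,L})\to H^1_\dR(X_{y,L})$ commutes with $\phi$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{The field $L$.} Let $K'/K_v$ be a finite Galois extension over which the components of
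$X_{y_0}$ become geometrically connected with semistable reduction \cite{DM}. Let $L$ be the
fixed field of a Frobenius element of $\mathrm{Gal}(K'K_v^\nr/K_v)$. Then $L/K_v$ is finite
and totally ramified, and $LK_v^\nr=K'K_v^\nr$. Minimal regular models commute with
unramified base change, so the minimal regular model $\cX_0$ of $X_{y_0,L}$ is semistable.

\emph{A model which is constant modulo $p^2$.} Let $z$ be a local parameter at $y_0$, and let
$R$ be the henselian local ring of convergent power series in $z$ over $L$. Embed $\cX_0$ in
$\mathbb P^m_{\cO_L}$ so that $H^1(X_{y_0,L},\cO(1))=0$. The line bundle $\cO(1)$ lifts to
$X_R$, since divisors lift by Hensel's lemma, and its sections lift since $H^1$ vanishes. So
the embedding of $X_{y_0,L}$ extends to an embedding $X_R\subset\mathbb P^m_R$.

Choose an affine open $\Spec C$ of the Hilbert scheme over $\cO_L$ which contains the
$\cO_L$-point $[\cX_0]$. Then $X_R$ is classified by a map $C\to R$. The images of finitely
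many generators of $C$ are convergent series with constant terms in $\cO_L$. After dividing
$z$ by a large power of $p$, these series lie in $\cO_L+p^2zA$, where
$A=\cO_L\langle z\rangle$. We obtain a flat projective scheme $\cX/A$ with
\begin{equation}\label{eq:congruence}
\cX\bmod p^2=(\cX_0\otimes_{\cO_L}A)\bmod p^2 .
\end{equation}
After rescaling $z$ once more, $\cX[1/p]$ is the restriction of $X$ to the disc $|z|\leq1$.
Let $U$ be the set of $K_v$-points of this disc.

\emph{The log structure.} We work in strictly henselian local rings along the special fibre.
Take coordinates $x,x'$ on $\cX_0$ with $xx'=\varpi$, and lift their classes modulo $p^2$ to
$\cX$ using \eqref{eq:congruence}. Since $p^2\in p\varpi\cO_L$, the product of the lifts lies
in $\varpi(1+p\cO)$. Multiplying one lift by a unit in $1+p\cO$, we make the product equal to
$\varpi$. The resulting map to $\Spec A[x,x']/(xx'-\varpi)$ is \'etale, because it is so
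modulo $p$ and $\cX$ is flat over $A$. Thus $\cX$ is semistable.

The log structures of $\cX$ and $\cX_0\otimes A$ are generated by local divisors of $\varpi$,
and reducing them modulo $p$ amounts to dividing by $1+p\cO$. If $x$ divides $\varpi$, then
changing $x$ modulo $p^2$ multiplies it by an element of $1+p\cO$. Hence the identification
of charts just made does not depend on the coordinates or on their lifts. It therefore glues
to an isomorphism of \emph{log} schemes between $\cX\bmod p$ and
$(\cX_0\otimes A)\bmod p$.

\emph{Conclusion.} Each fibre $\cX_y$ with $y\in U$ is semistable, and it is minimal because
it has the same special fibre as $\cX_0$. By (C1) we have a horizontal isomorphism
\[
H^1_\dR(X_{y_0,L})\otimes_LA[1/p]\cong H^1_\dR\bigl(\cX[1/p]/A[1/p]\bigr)
\]
which is the identity at $z=0$. It is therefore parallel transport. Its value at $y$ is
induced by an isomorphism of log schemes $\cX_0\bmod p\cong\cX_y\bmod p$, so it commutes
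with $\phi$ by (C2).
\end{proof}

\section{Dihedral families}\label{s:dihedral}

Fix a prime $n>q^3+1$ and a primitive $n$th root of unity $\lambda\in\Omega$, and put
$E=\bQ_p(\lambda)$. Let $G$ be the dihedral group of order $2n$, generated by a rotation $r$
and a reflection $\sigma$.

Since $G$ has trivial centre, the usual construction of Hurwitz spaces
\cite[Proposition~7.1]{LV} gives a finite \'etale cover $T\to Y$ and a smooth projective
family $Z\to T$ of $G$-covers of $Y$, both defined over $K$, with the following property.
For a geometric point $y$ of $Y$, the curves $Z_t$ with $t\in T_y$ represent, once each, the
isomorphism classes of connected $G$-covers of $Y$ branched exactly at $y$. We write $\pi$
for the composite $Z\to T\to Y$, and $Z_y$ for its fibres.

Such covers exist: send one pair of standard generators of the fundamental group of the
punctured curve to $r$ and $\sigma$, and the others to $1$. In any such cover a loop around
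$y$, being a product of commutators, maps to a non-trivial rotation. So the inertia group is
$\langle r\rangle$.

\begin{defi}
For $y\in Y(K_v)$, let $V_y$ be the $\lambda$-eigenspace of $r$ in
$H^1_\et(Z_{y,\Omega},E)$. It is a representation of $G_v$.
\end{defi}

\subsection{Fields of definition}

\begin{lem}\label{lem:degree}
Let $L/K_v$ be finite and totally ramified, and let $y\in Y(K_v)$. Every closed point $t$ of
$T_{y,L}$ has degree $\geq4$ over $L$.
\end{lem}

\begin{proof}
The rotation $r$ fixes exactly two geometric points of $Z_t$, and $\sigma$ exchanges them.
So $r$ acts on the two cotangent lines by $\zeta$ and $\zeta^{-1}$, for some primitive $n$th
root of unity $\zeta$. The sum of these lines is defined over the residue field of $t$, which
therefore contains the trace $\zeta+\zeta^{-1}$. This element has degree $\geq4$ over $L$,
because none of $q,q^2,q^3$ is congruent to $\pm1$ modulo $n$.
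\end{proof}

\subsection{Cohomology of the fibres}\label{ss:fibres}

Fix a field isomorphism $\Omega\cong\bC$ and a point $y_0$ of the surface $\Sigma=Y(\bC)$.
Put $\Sigma^\circ=\Sigma\setminus\{y_0\}$ and $\Lambda=\pi_1(\Sigma^\circ)$. For
$t\in T_{y_0}(\bC)$, let $D_t$ be the $\lambda$-eigenspace of $r$ in $H^1(Z_t,\bC)$, and let
$F_t\subset D_t$ be its Hodge subspace.

Realise $G$ inside $\mathrm O_2(\mathbb R)$ so that $r$ has eigenvalues $\lambda^{\pm1}$.
The cover $Z_t$ corresponds to a surjection $h_t\colon\Lambda\to G$, up to conjugation, and
hence to an orthogonal local system $\bW_t$ on $\Sigma^\circ$ with fibre $\bC^2$.

\begin{lem}\label{lem:fibres}
There are natural isomorphisms
$D_t\cong H^1(\Sigma^\circ,\bW_t)\cong H_1(\Sigma^\circ,\bW_t)$. The intersection pairing
makes $D_t$ a symplectic space of dimension $4g-2$, and $\dim F_t=2g-1$.
\end{lem}

\begin{proof}
The $G$-module $\bC^2$ is self-dual and is induced from the character $r\mapsto\lambda$. By
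Frobenius reciprocity, $H^1(\Sigma^\circ,\bW_t)$ is the $\lambda$-eigenspace in the
cohomology of the punctured cover. Filling in the punctures, which are fixed by $r$, does not
change this eigenspace. The monodromy of $\bW_t$ around $y_0$ has no invariants, so
Poincar\'e duality gives the second isomorphism and a perfect alternating pairing. The Euler
characteristic gives the dimension. Finally, complex conjugation followed by $\sigma$
preserves $D_t$ and exchanges its two Hodge summands.
\end{proof}

\section{Full monodromy}\label{s:monodromy}

This section is purely topological. We keep the notation of \S\ref{ss:fibres}, and write
$D=\bigoplus_tD_t$ for the $\lambda$-eigenspace of $r$ in $H^1(Z_{y_0},\bC)$.

\begin{thm}\label{thm:monodromy}
The Zariski closure of the monodromy of $\pi_1(\Sigma,y_0)$ on $D$ contains
$\prod_t\Sp(D_t)$.
\end{thm}

Let $M\subset\Mod(\Sigma,y_0)$ be the subgroup of finite index in the mapping class group
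which fixes the isomorphism class of every cover $Z_t$. As $G$ has trivial centre, an element
of $M$ lifts uniquely to a $G$-equivariant mapping class of each $Z_t$. So $M$ maps to
$\prod_t\Sp(D_t)$. Let $\fg$ be the Lie algebra of the Zariski closure of its image.
Point-pushing identifies $\pi_1(\Sigma,y_0)$ with a normal subgroup of $\Mod(\Sigma,y_0)$
\cite[\S4.2]{FM}, and the action of $\pi_1(\Sigma,y_0)\cap M$ is the monodromy of the
family. We first determine $\fg$, and then pass to this normal subgroup.

\subsection{Dehn twists}

Let $c\subset\Sigma^\circ$ be a simple closed curve. A vector $w$ fixed by $h_t(c)$ defines a
class $[c,w]\in H_1(\Sigma^\circ,\bW_t)=D_t$. Let $N_c$ be the endomorphism of $D$ given on
each $D_t$ by
\[
N_c(x)=\sum_w\langle x,[c,w]\rangle\,[c,w],
\]
where $w$ runs over an orthonormal basis of the fixed space of $h_t(c)$. The $2n$th power of
the Dehn twist $\tau_c$ lies in $M$. Where a cycle crosses $c$ with coefficient $u$, this
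power adds $\pm[c,\sum_{j<2n}h_t(c)^ju]$ to it, and the sum is $2n$ times the orthogonal
projection of $u$ to the fixed space. With suitable sign conventions, $\tau_c^{2n}$ thus acts
as $1+2nN_c$. As $N_c^2=0$, we conclude that $N_c\in\fg$.

A non-separating curve $c$ represents a member of a free basis of $\Lambda$. A cocycle can
then take any value on $c$, so $w\mapsto[c,w]$ is injective. Therefore
\begin{equation}\label{eq:vanishing}
\text{for $c$ non-separating,}\quad N_c|_{D_t}=0\iff h_t(c)\text{ is a non-trivial rotation.}
\end{equation}

Put $\epsilon_t=\det h_t$, a non-trivial character of $H_1(\Sigma,\bZ/2)$. Call $c$
\emph{odd} for $t$ if $\epsilon_t(c)=-1$, that is, if $h_t(c)$ is a reflection. In this case
$N_c=\langle\,\cdot\,,e_c\rangle e_c$ on $D_t$, where $e_c=[c,w]$ and $w$ is a unit vector on
the axis. Suppose that two odd curves $c,d$ cross exactly once, with monodromies $r^a\sigma$
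and $r^b\sigma$ based at the crossing. Then $\langle e_c,e_d\rangle$ is, up to sign, the
cosine of the angle between the two axes. Hence
\begin{equation}\label{eq:angle}
-4\tr(N_cN_d|_{D_t})=4\langle e_c,e_d\rangle^2=2+\lambda^{a-b}+\lambda^{b-a} .
\end{equation}
This number is non-zero since $n$ is odd, and it determines $a-b\in\mathbb F_n$ up to sign.

\subsection{One cover}\label{ss:one}

Write $\Sigma$ as a topological double cover of the sphere, branched at $\infty$ and at the
vertices $p_0,\dots,p_{2g}$ of a convex polygon in the plane, with $y_0$ above $\infty$. For
$1\leq i\leq2g$ let $c_i$ be the preimage of the segment $p_0p_i$. These simple loops cross
one another transversally at the point above $p_0$ and nowhere else, and they freely generate
$\Lambda$. The group $\Mod(\Sigma,y_0)$ is transitive on the non-trivial characters of
$H_1(\Sigma,\bZ/2)$. So for a given $t$ we can choose the double cover so that every $c_i$ is
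odd for $t$.

For $i<j<k$, the boundary of a small convex neighbourhood of the quadrilateral $p_0p_ip_jp_k$
encloses four branch points, so it lifts to two simple closed curves. Let $d_{ijk}$ be one of
them. Shrinking the quadrilateral onto the three segments from $p_0$ shows that $d_{ijk}$ is
freely homotopic to a product of $c_i^{\pm1}$, $c_j^{\pm1}$ and $c_k^{\pm1}$. In particular
it is odd. Since $2g\geq4$ there is an index $l\notin\{i,j,k\}$ with $1\leq l\leq2g$. The
segment $p_0p_l$ crosses the boundary of the neighbourhood exactly once, so $c_l$ crosses
$d_{ijk}$ exactly once.

\begin{lem}\label{lem:one}
The projection $\fg\to\fsp(D_t)$ is surjective.
\end{lem}

\begin{proof}
We first show that the vectors $e_{c_i}$ and $e_{d_{ijk}}$ span $D_t$. They are real, so it
suffices to show that a real cohomology class which pairs to zero with all of them vanishes.
A cocycle representing the class defines an action of $\Lambda$ on the Euclidean plane by
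isometries, with linear part $h_t$. An odd curve $c$ acts by a glide reflection, and its
translation length is, up to sign, the pairing of the class with $e_c$. So the $c_i$ act by
true reflections, and the product of any three of them is again a reflection. Their axes are
not all parallel, since $h_t$ is surjective. Choose two axes which meet in a single point. A
product of three reflections is a reflection only if the axes are concurrent or parallel, so
all the other axes pass through this point. The action has a fixed point, and the class is
zero.

Now let $\mathcal V$ be the closed cone of those $x\in D_t$ for which
$\langle\,\cdot\,,x\rangle x$ lies in the image of $\fg$. For $x\in\mathcal V$ and $a\in\bC$,
the transvection $u\mapsto u+a\langle u,x\rangle x$ preserves $\mathcal V$. Consequently, if
$\mathcal V$ contains a subspace $Q$ and a vector $x$ not orthogonal to $Q$, then it contains
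a dense subset of $Q+\bC x$, and hence all of it. By \eqref{eq:angle} we may start from
$\bC e_{c_1}$, adjoin the other $e_{c_i}$, and then adjoin the $e_{d_{ijk}}$. Thus
$\mathcal V=D_t$. The operators $\langle\,\cdot\,,x\rangle x$ span $\fsp(D_t)$.
\end{proof}

\subsection{All covers together}

\begin{lem}\label{lem:all}
We have $\fg=\bigoplus_t\fsp(D_t)$.
\end{lem}

\begin{proof}
Let $t\neq t'$, and suppose that $\fg$ does not surject onto $\fsp(D_t)\oplus\fsp(D_{t'})$.
By Lemma~\ref{lem:one} and Goursat's lemma, its image is the graph of an isomorphism.

If $\epsilon_t\neq\epsilon_{t'}$, choose a simple closed curve $c$ which is odd for $t$ but
not for $t'$. If $h_{t'}(c)=1$, slide $c$ across $y_0$. We may therefore assume that
$h_{t'}(c)$ is a non-trivial rotation. By \eqref{eq:vanishing}, $N_c$ vanishes on $D_{t'}$
but not on $D_t$, which is a contradiction.

If $\epsilon_t=\epsilon_{t'}$, take the loops $c_i$ of \S\ref{ss:one} and write
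$h_t(c_i)=r^{a_i}\sigma$ and $h_{t'}(c_i)=r^{a'_i}\sigma$. After conjugating by rotations we
have $a_1=a'_1=0$. An isomorphism of Lie algebras preserves the Killing form, which on both
sides is the same multiple of the trace form. So \eqref{eq:angle} gives
$(a_i-a_j)^2=(a'_i-a'_j)^2$ in $\mathbb F_n$ for all $i,j$. It follows that
$a_ia_j=a'_ia'_j$, and hence $(a'_i)=\pm(a_i)$. Conjugation by $\sigma$ changes the sign, so
$h_t$ and $h_{t'}$ are conjugate. This contradicts $t\neq t'$.

Thus for each $t'\neq t$, the kernel of $\fg\to\fsp(D_{t'})$ is an ideal which surjects onto
$\fsp(D_t)$. Since $\fsp(D_t)$ is perfect, the iterated bracket of these ideals also surjects
onto it. That bracket is zero in every other factor, so $\fsp(D_t)\subset\fg$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monodromy}]
The Lie algebra $\mathfrak h$ of the Zariski closure of the image of
$\pi_1(\Sigma,y_0)\cap M$ is an ideal in $\fg$. By Lemma~\ref{lem:all}, it is enough to show
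that $\mathfrak h$ acts non-trivially on each $D_t$.

Since $g\geq2$, there is a one-holed torus in $\Sigma^\circ$ on which $\epsilon_t$ is
trivial. There $h_t$ is given by a homomorphism $\bZ^2\to\bZ/n$, which kills some primitive
vector. So there is a non-separating simple closed curve $c$ with $h_t(c)=1$. Let $c'$ be a
disjoint curve such that $c$ and $c'$ bound an annulus containing $y_0$. Then $h_t(c')$ is a
non-trivial rotation. The class $\tau_c\tau_{c'}^{-1}$ is a point-push
\cite[Fact~4.7]{FM}, and its $2n$th power acts as the unipotent element
$1+2n(N_c-N_{c'})$. Hence $N_c-N_{c'}\in\mathfrak h$, and by \eqref{eq:vanishing} this
operator is non-zero on $D_t$.
\end{proof}

\section{The locus with given semisimplification}\label{s:locus}

We can now prove statement (2) of the introduction, in the following form.

\begin{thm}\label{thm:locus}
Let $V_0$ be a semisimple $E$-representation of $G_K$. There are only finitely many
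$y\in Y(K_v)$ for which some good representation $V$ satisfies $V^\sss\cong V_0$ and
$V|_{G_v}\cong V_y$.
\end{thm}

Fix $y_0\in Y(K_v)$, and take $L$ and $U$ from Proposition~\ref{prop:horizontal}, applied to
$\pi\colon Z\to Y$. The group $G$ acts on the minimal regular models of the fibres. So by
(C3), for $y\in U$ the representation $V_y|_{G_L}$ is semistable, and $D(V_y)$ is the
$\lambda$-eigenspace of $r$ in $H^1_\dR(Z_{y,\Omega})$. Parallel transport commutes with $r$
and with $\phi$. It therefore gives an isomorphism
\begin{equation}\label{eq:transport}
\bigl(D(V_y),\phi,F(V_y)\bigr)\cong\bigl(D,\phi,F(y)\bigr),
\end{equation}
in which $D=\bigoplus_tD_t$ and $\phi$ are those of $y_0$, and only the subspace $F(y)$
varies. By (C4) and Lemma~\ref{lem:degree}, $\phi$ permutes the $D_t$ in cycles of length
$\geq4$. We write $\phi D_t=D_{\phi t}$.

\subsection{Independence of the two determinants}

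\begin{lem}\label{lem:linear}
Let $(a,b)\neq(0,0)$. Then $a\delta_1+b\delta_2$ does not vanish on the whole orbit of
$F(y_0)=\bigoplus_tF_t$ under $\prod_t\Sp(D_t)$.
\end{lem}

\begin{proof}
Let $P,Q\subset D_t$ be subspaces of half the dimension. We claim that $\gamma P\cap Q=0$ for
generic $\gamma\in\Sp(D_t)$. If $P\cap Q\neq0$, choose $x$ outside the two proper subspaces
$P+Q$ and $(P\cap Q)^\perp$. The transvection $\gamma u=u+\langle u,x\rangle x$ satisfies
$\gamma P\cap Q=P\cap Q\cap x^\perp$, which is smaller than $P\cap Q$. Repeating this gives
one $\gamma$ with $\gamma P\cap Q=0$, and the condition is open.

At a point $F'=\bigoplus_tF'_t$ of the orbit, we have $\delta_k(F')\neq0$ if and only if
\[
\phi^kF'_t\cap F'_{\phi^kt}=0\quad\text{for all }t.
\]
For $k=1,2$, each of these conditions involves two different coordinates. By the claim it
holds when either of the two is generic, whatever the other may be. In particular
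$\delta_1\neq0$ at a generic point of the orbit.

Now fix $t_0$. As $\Sp(D_{\phi t_0})$ is transitive on non-zero vectors, we can choose
$F'_{t_0}$ and $F'_{\phi t_0}$ so that $\phi F'_{t_0}\cap F'_{\phi t_0}\neq0$. Choose the
other coordinates generically. The cycles have length $\geq4$, so no pair $\{t,\phi^2t\}$ is
contained in $\{t_0,\phi t_0\}$. Hence $\delta_1(F')=0$ and $\delta_2(F')\neq0$. A relation
$a\delta_1+b\delta_2=0$ on the orbit thus forces first $b=0$ and then $a=0$.
\end{proof}

\begin{prop}\label{prop:zeros}
Let $(a,b)\in\Omega^2$ be non-zero. Then $y_0$ has a neighbourhood in $U$ which contains only
finitely many solutions of $a\delta_1(F(y))+b\delta_2(F(y))=0$.
\end{prop}

\begin{proof}
In a local parameter $z$ at $y_0$ and an affine chart of the Grassmannian, the left-hand side
is a $p$-adically convergent power series. It suffices to show that this series is not zero.

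The series describing $F(y)$ are obtained by solving the Gau\ss--Manin equation formally, and
the formal solution with given initial value is unique. Under $\Omega\cong\bC$ they are
therefore also the Taylor series of the complex period map, which goes from the universal
cover of $\Sigma$ to the Grassmannian of $D$. If our series were zero, then by analytic
continuation the complex period map would take all its values in the closed subvariety
$a\delta_1+b\delta_2=0$. This subvariety would contain the monodromy orbit of $F(y_0)$. By
Theorem~\ref{thm:monodromy} it would then contain the orbit under $\prod_t\Sp(D_t)$, contrary
to Lemma~\ref{lem:linear}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:locus}}

Since $Y(K_v)$ is compact, it is enough to prove finiteness in a neighbourhood of each $y_0$.
We may assume that $U$ contains a point of the set in question. Then $\delta(V_0)$ is defined
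by Proposition~\ref{prop:invariant}, and we choose $(a,b)\neq(0,0)$ with
\[
a\delta_1(V_0)+b\delta_2(V_0)=0 .
\]
This is possible whether or not $\delta(V_0)$ is zero. By Proposition~\ref{prop:invariant}
and \eqref{eq:transport}, every $y\in U$ in our set satisfies
$a\delta_1(F(y))+b\delta_2(F(y))=0$. Proposition~\ref{prop:zeros} finishes the proof. \qed

\begin{rmk}
The argument of \cite{BS} also covers, over any number field, the \emph{self-conjugate}
places $v$. These are the places whose restriction to each CM subfield is fixed by complex
conjugation. Ours extends to them as follows. Define $D_\iota$ and $F_\iota$ as in
Section~\ref{s:reps} for each embedding $\iota\colon E\to\Omega$, and let $W$ be a
$G_K$-subrepresentation of $V$. The infinity type of an algebraic Hecke character comes from
the maximal CM subfield, and its exponents at conjugate embeddings add up to the weight. For
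the character $\det_{\bQ_p}W$ the exponent depends only on the place above $p$. So the
average of $\dim F_\iota(W)$ over $\iota$ is $\frac12\dim_EW$. On the other hand,
Proposition~\ref{prop:zeros}, applied to each $\iota(\lambda)$, gives
$\phi F_\iota(V_y)\cap F_\iota(V_y)=0$ for all $\iota$ and all but finitely many $y$ near
$y_0$. For these $y$ we have $\dim F_\iota(W)\leq\frac12\dim_EW$ for every $\iota$, and hence
equality. This is all that the proof of Proposition~\ref{prop:invariant} requires.
\end{rmk}

\section{Finiteness for Selmer sections}\label{s:sections}

It remains to attach representations to sections. The local system $R^1\pi_*\bQ_p$ on $Y$ is
a representation of $\pi_1^\et(Y)$ with a commuting action of $G$. Restricting it along a
section $s$ gives a representation $H_s$ of $G_K$. Let $V_s$ be the $\lambda$-eigenspace of
$r$ in $H_s\otimes E$.

\begin{prop}\label{prop:sections}
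If $s$ is Selmer, then $V_s$ is good and $V_s|_{G_v}\cong V_{\loc_v(s)}$. As $s$ runs over
the Selmer sections, $V_s^\sss$ runs over finitely many isomorphism classes.
\end{prop}

\begin{proof}
Let $u$ be a finite place and $y_u=\loc_u(s)$. By proper base change, $H_s|_{G_u}$ is
$G$-equivariantly isomorphic to $H^1_\et(Z_{y_u,\overline K_u},\bQ_p)$. This gives the
assertion at $v$. It also shows that $H_s$ is Hodge--Tate at every place above $p$.

Choose a finite set $S$ of places, containing those above $p$ and $\infty$, such that $\pi$
extends to a smooth proper morphism to a smooth proper model of $Y$ over $\cO_{K,S}$. This
set does not depend on $s$. For $u\notin S$ the point $y_u$ is integral by properness, so
$Z_{y_u}$ has good reduction. By Weil's theorem for curves, $H_s$ is pure at $u$ with
Frobenius polynomial in $\bZ[X]$. Thus $H_s$ and $V_s$ are good, and Lemma~\ref{lem:faltings}
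leaves finitely many possibilities for $H_s^\sss$. The same is then true of $V_s^\sss$, which
is a direct summand of $H_s^\sss\otimes E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:sections}, all the points $\loc_v(s)$ lie in the sets of
Theorem~\ref{thm:locus} attached to finitely many representations $V_0$. Each of these sets
is finite.
\end{proof}

\end{document}
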